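\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{example}[mydef]{Example}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\anchor}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}
\newcommand{\nf}{\mathrel{\anchor}}
\newcommand{\gen}{\mathrm{g}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\ck}{\mathcal{K}}

\title[Canonical independence without uniqueness]{Canonical independence in AECs without uniqueness or the existence axiom}
\author{Claude}
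\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48; Secondary 03C45, 18C35}
\keywords{Abstract elementary classes; independence; canonicity; NSOP$_1$; good frames}

\begin{document}

\begin{abstract}
Boney, Grossberg, Kolesnikov and Vasey proved that an AEC with a monster model carries at most one stable independence relation. Kamsma extended this to NSOP$_1$-like relations, under an additional hypothesis on the class called the existence axiom. We prove canonicity without uniqueness, base monotonicity, symmetry or the existence axiom, and we describe the canonical relation explicitly. The same method shows that an accessible category with directed colimits has at most one NSOP$_1$-like independence relation. In contrast, we construct two different type-full good frames on one AEC, answering a question of the first four authors named above.
\end{abstract}

\maketitle
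\tableofcontents

\section{Introduction}

Fix an abstract elementary class (AEC) $K$ with a monster model. We prove the following.

\begin{enumerate}
\item\label{r1} At most one independence relation on $K$ has full existence, transitivity, local character and sequence amalgamation. If there is one, it is given by an explicit definition (Theorem \ref{main}). Sequence amalgamation follows from uniqueness, and also from the independence theorem together with continuity. Symmetry and base monotonicity are not assumed, the bases need not be models, and local character may be replaced by the failure of the order property.
\item\label{r2} Given the independence theorem and continuity on both sides, such a relation is symmetric (Theorem \ref{symmetry}).
\item\label{r3} An accessible category with directed colimits has at most one NSOP$_1$-like independence relation (Theorem \ref{cat}).
\item\label{r4} Good frames are not canonical, even when they are type-full (Theorem \ref{frames}). This answers \cite[Question 6.14]{BGKV}.
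\end{enumerate}

We first describe what was known. In first-order logic, Kim and Pillay \cite{KP} characterized forking in simple theories by its abstract properties. Similar characterizations of Kim-independence over models in NSOP$_1$ theories appear in \cite{KaR,DK}. Over arbitrary sets, the theory of \cite{CKR} assumes that no type forks over its own domain. Mutchnik \cite{Mut} showed that this can fail in an NSOP$_1$ theory.

For AECs, Boney, Grossberg, Kolesnikov and Vasey \cite[Corollary 5.19]{BGKV} showed that existence, extension, uniqueness and local character determine a base monotone independence relation. Lieberman, Rosick\'y and Vasey \cite{LRV} carried this over to accessible categories with chain bounds. Kamsma \cite{Kam1} replaced uniqueness by the independence theorem, in the presence of continuity.

The closest result to ours is \cite[Theorem 1.1]{Kam2}, where Kamsma also drops base monotonicity. The relations so obtained are called \emph{NSOP$_1$-like}. He proves that there is at most one, provided that the class satisfies the \emph{existence axiom}: no type may fork over its domain, in the sense of an auxiliary notion called isi-forking. This hypothesis is retained by Kamsma and Rosick\'y \cite{KR1,KR2}, who verify it in some cases. Results (\ref{r1}) and (\ref{r3}) remove it, in AECs over any class of bases and in the categorical framework of \cite{KR1,KR2}. Example \ref{trees} shows that it does not follow from the other hypotheses.

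The role of the existence axiom is to supply sequences that are independent for two given relations at once. Our main observation is that such sequences always exist. Local character for one relation yields a model $N$ with the following property: wherever a copy of $N$ is placed, it contains an independent copy of a given model $B$. We may therefore use the \emph{other} relation to decide where to place $N$.

Sections \ref{prelim} and \ref{indep} contain the definitions. In Section \ref{compare} we prove canonicity from two properties of independent sequences. In Section \ref{derive} we derive these properties from the usual axioms and obtain (\ref{r1}) and (\ref{r2}). Section \ref{apps} compares (\ref{r1}) with the earlier theorems and proves (\ref{r3}) and (\ref{r4}).

\section{Notation and background}\label{prelim}

\begin{hypothesis}
$(K,\prec)$ is an AEC with amalgamation, joint embedding and no maximal models, and $\mon$ is its monster model. We fix a class of subsets of $\mon$, called \emph{bases}, which contains all models and is closed under automorphisms.
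\end{hypothesis}

Sets are small subsets of $\mon$, and models are small $\prec$-submodels of $\mon$. Every isomorphism between models extends to an automorphism of $\mon$. In Sections \ref{prelim}--\ref{derive}, the letters $B,M,N$ denote models, $A$ a set, and $C$ a base. The setting of \cite{BGKV} is the case where the bases are exactly the models.

\begin{mydef}
Let $\Aut_A(\mon)$ be the pointwise stabilizer of $A$. Let $G_C$ be the group generated by the $\Aut_M(\mon)$ for all models $M\supseteq C$. We regard sets and models as enumerated, and write $A\equiv_C A'$ if some $f\in G_C$ maps the enumeration of $A$ to that of $A'$. We then call $A'$ a \emph{$C$-copy} of $A$.
\end{mydef}

If $C$ is a model, then $G_C=\Aut_C(\mon)$ and $\equiv_C$ is equality of Galois types. In general it is equality of Lascar strong types.

\begin{lem}\label{limit}
Let $\delta$ be a limit ordinal and let $(N_i)_{i\le\delta}$ be increasing continuous. Let $(f_i)_{i<\delta}$ be automorphisms such that $f_j$ agrees with $f_i$ on $N_i$ for $i<j$. Then some automorphism agrees with $f_i$ on $N_i$ for all $i<\delta$.
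\end{lem}
\begin{proof}
The union of the maps $f_i\restriction N_i$ is an isomorphism from $N_\delta$ onto the model $\bigcup_{i<\delta}f_i[N_i]$. Extend it to an automorphism.
\end{proof}

\begin{mydef}
$K$ has the \emph{order property} if there is $\alpha$ such that for every $\lambda$ there are $\alpha$-tuples $(\bar d_i)_{i<\lambda}$ with the following property: if $i_0<j_0$ and $i_1<j_1$, then no automorphism maps $\bar d_{i_0}\bar d_{j_0}$ to $\bar d_{j_1}\bar d_{i_1}$.
\end{mydef}

\section{Independence relations}\label{indep}

\subsection{The axioms}

\begin{mydef}
An \emph{independence relation} is a class of triples $(A,C,N)$ with $C\subseteq N$, written $A\nf_C N$, which is invariant under automorphisms and \emph{monotone}: if $A\nf_C N$, $A'\subseteq A$ and $C\subseteq N'\prec N$, then $A'\nf_C N'$.
\end{mydef}

Unlike \cite{BGKV}, we do not require \emph{base monotonicity}, which says that $A\nf_M N$ and $M\prec M'\prec N$ imply $A\nf_{M'}N$. The following properties may or may not hold.

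\begin{itemize}
\item $(E)$ Full existence: for all $A$ and $C\subseteq N$ there is $A'\equiv_C A$ with $A'\nf_C N$.
\item $(T)$ Transitivity: if $M,B\prec N$ contain $C$, $M\nf_C B$ and $A\nf_M N$, then $A\nf_C B$.
\item $(L)$ Local character: for every $C$ and every cardinal $\alpha$ there is a regular $\kappa$ as follows. If $|A|\le\alpha$ and $(N_i)_{i\le\kappa}$ is increasing continuous with $C\subseteq N_0$, then $A\nf_M N_\kappa$ for some $i<\kappa$ and some $M$ with $C\subseteq M\prec N_i$.
\item $(S)$ Symmetry: if $A\nf_C B$, then $B\nf_C M$ for some model $M\supseteq A\cup C$.
\item $(U)$ Uniqueness: if $A\equiv_C A'$, $A\nf_C N$ and $A'\nf_C N$, then $A\equiv_N A'$.
\item $(IT)$ Independence theorem: let $N_0,N_1\prec N$ contain $C$, with $N_0\nf_C N_1$. If $A_0\equiv_C A_1$ and $A_\ell\nf_C N_\ell$ for $\ell<2$, then there is $A$ with $A\nf_C N$ and $A\equiv_{N_\ell}A_\ell$ for $\ell<2$.
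\item $(RC)$ Right continuity: if $(N_i)_{i<\delta}$ is increasing and $A\nf_C N_i$ for all $i$, then $A\nf_C\bigcup_i N_i$.
\item $(LC)$ Left continuity: if $(M_i)_{i<\delta}$ is increasing and $M_i\nf_C N$ for all $i$, then $\bigcup_i M_i\nf_C N$.
\end{itemize}

\begin{remark}\label{lascar}
To check $(E)$ it is enough to find, for all $A$ and $N$, some $f\in\Aut_C(\mon)$ with $f[A]\nf_C N$. Indeed, the $\Aut_C(\mon)$-orbit of $A$ splits into a set of $\equiv_C$-classes. Apply the assumption to a tuple listing one representative of each. Since $G_C$ is normal in $\Aut_C(\mon)$, the resulting $f$ permutes the classes, so it sends some representative to a $C$-copy of $A$.
\end{remark}

\begin{mydef}
A sequence $(B_i)_{i<\delta}$ of models containing $C$ is \emph{independent over $C$} if there is an increasing continuous chain $(N_i)_{i\le\delta}$, called a \emph{witness}, such that $C\subseteq N_0$, $B_i\prec N_{i+1}$ and $N_i\nf_C B_i$ for all $i<\delta$.
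\end{mydef}

The earlier terms are on the left of $\nf$. This matters, since symmetry is not assumed. By monotonicity, a sequence stays independent if each $B_i$ is replaced by a submodel containing $C$.

\begin{remark}\label{seq}
By $(E)$ and invariance, for all $A$ and $B\supseteq C$ there is $B'\equiv_C B$ with $A\nf_C B'$. Iterating this, we obtain independent sequences of $C$-copies of $B$ of every length.
\end{remark}

The canonicity proof uses two properties of such sequences.

\begin{itemize}
\item $(W)$ Bounded weight: for every cardinal $\alpha$ and all $C\subseteq B$ there is a cardinal $\kappa=\kappa(\alpha,B/C)$ as follows. If $|A|\le\alpha$ and $(B_i)_{i<\kappa}$ is a sequence of $C$-copies of $B$ independent over $C$, then $A\nf_C B_i$ for some $i$.
\item $(SA)$ Sequence amalgamation: if $A\nf_C B$ and $(B_i)_{i<\delta}$ is a sequence of $C$-copies of $B$ independent over $C$, then there is $A'$ with $A'B_i\equiv_C AB$ for all $i<\delta$.
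\end{itemize}

A subscript, as in $(W)_C$ or $\nf_C$, restricts a property or a relation to the base $C$.

\subsection{Generic independence}

The following relation is defined in every $K$, from the automorphism group alone.

\begin{mydef}
For $C\subseteq B$, write $A\nf^{\gen}_C B$ if for every cardinal $\lambda$ there is a model $N\supseteq C$ with the following property. For every family $(N^i)_{i<\lambda}$ of $C$-copies of $N$, there are $A'$ and $B_i\prec N^i$ such that $A'B_i\equiv_C AB$ for all $i<\lambda$.
\end{mydef}

Invariance and monotonicity are immediate, so $\nf^{\gen}$ is an independence relation. We call it \emph{generic independence}. Its negation resembles quasi-dividing \cite{CK}, applied to disjunctions of conjugates of a type. We recall that J.~Hanson has discussed a first-order notion of this kind under the name ``fracturing'', but we have no written reference.

\section{Comparing independence relations}\label{compare}

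In this section we work over a fixed base $C$, and all copies and independent sequences are over $C$. We show that $(E)$, $(W)$ and $(SA)$ determine a relation. The first lemma is a uniform version of the strong extension property of \cite[Definition 4.4]{BGKV}, with the proof of \cite[Corollary 4.13]{BGKV}.

\begin{lem}\label{strong}
Assume $(E)_C$ and $(W)_C$. For every $\alpha$ and every $B\supseteq C$ there is a model $N\supseteq C$ as follows. If $|A|\le\alpha$ and $N'\equiv_C N$, then $A\nf_C B'$ for some copy $B'\prec N'$ of $B$.
\end{lem}
\begin{proof}
Let $N$ contain an independent sequence of copies of $B$ of length $\kappa(\alpha,B/C)$. By invariance, every copy of $N$ contains such a sequence too. Apply $(W)_C$ to it.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{key}
If $\nf^1$ has $(E)_C$ and $(SA)_C$, and $\nf^2$ has $(E)_C$ and $(W)_C$, then ${\nf^1_C}\subseteq{\nf^2_C}$.
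\end{lem}
\begin{proof}
Suppose $A\nf^1_C B$. Let $\kappa:=\kappa(|A|,B/C)$, computed for $\nf^2$, and let $\alpha:=\kappa+\|B\|+\LS(K)$. Let $N$ be given by Lemma \ref{strong} for $\nf^2$, $\alpha$ and $B$.

We build an increasing continuous chain $(N_i)_{i\le\kappa}$ of models of size at most $\alpha$ containing $C$, and copies $B_i\prec N_{i+1}$ of $B$, such that
\[
N_i\nf^1_C B_i\quad\text{and}\quad N_i\nf^2_C B_i .
\]
Given $N_i$, use Remark \ref{seq} to find $N'\equiv_C N$ with $N_i\nf^1_C N'$. By the choice of $N$, there is a copy $B_i\prec N'$ of $B$ with $N_i\nf^2_C B_i$. By monotonicity, $N_i\nf^1_C B_i$. Let $N_{i+1}$ be a model of size at most $\alpha$ containing $N_i\cup B_i$.

The sequence $(B_i)_{i<\kappa}$ is independent for both relations. By $(SA)_C$ for $\nf^1$, there is $A'$ with $A'B_i\equiv_C AB$ for all $i$. By $(W)_C$ for $\nf^2$, we have $A'\nf^2_C B_i$ for some $i$. Invariance gives $A\nf^2_C B$.
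\end{proof}

Miguel-G\'omez \cite{MG} calls two relations \emph{compatible} if their intersection has full existence, and uses this as a hypothesis. The successor step above shows that two relations with $(E)$ are compatible as soon as one of them has $(W)$.

\begin{thm}[Canonicity from bounded weight]\label{local}
Assume $\nf$ has $(E)_C$ and $(W)_C$. Then ${\nf^{\gen}_C}\subseteq{\nf_C}$. If $\nf$ also has $(SA)_C$, then ${\nf^{\gen}_C}={\nf_C}$.
\end{thm}
\begin{proof}
Suppose $A\nf^{\gen}_C B$. Let $N$ witness this for $\lambda:=\kappa(|A|,B/C)$, and take an independent sequence $(N^i)_{i<\lambda}$ of copies of $N$. There are $A'$ and $B_i\prec N^i$ with $A'B_i\equiv_C AB$ for all $i$. The sequence $(B_i)_{i<\lambda}$ is independent, so $A'\nf_C B_i$ for some $i$. Hence $A\nf_C B$.

Now assume $(SA)_C$, suppose $A\nf_C B$, and let $\lambda$ be given. Let $N$ be given by Lemma \ref{strong} for $\alpha:=\lambda+\|B\|+\LS(K)$ and $B$. Let $(N^i)_{i<\lambda}$ be arbitrary copies of $N$. Build an increasing continuous chain $(N_i)_{i\le\lambda}$ of models of size at most $\alpha$ containing $C$ as follows: given $N_i$, choose a copy $B_i\prec N^i$ of $B$ with $N_i\nf_C B_i$, and put $B_i$ into $N_{i+1}$. Then $(B_i)_{i<\lambda}$ is independent, and $(SA)_C$ gives the required $A'$.
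\end{proof}

\begin{example}
Neither $(W)$ nor $(SA)$ can be omitted. The random graph has two different relations over models with $(E)$ and $(U)$ \cite[Example 4.15]{BGKV}, and both have $(SA)$ by Lemma \ref{getSA} below. In the class of infinite sets, both the relation $A\cap N\subseteq C$ and the relation that always holds have $(E)$ and $(W)$.
\end{example}

\section{Implications between the properties}\label{derive}

\subsection{Getting bounded weight and sequence amalgamation}

The first case of the next lemma adapts \cite[Lemma 4.11]{BGKV}.

\begin{lem}\label{getW}
Assume $\nf$ has $(E)$ and $(T)$. If $\nf$ has $(L)$, or if $K$ does not have the order property, then $\nf$ has $(W)$.
\end{lem}
\begin{proof}
Assume $(L)$, and let $\kappa$ be the cardinal it gives for $C$ and $\alpha$. Let $|A|\le\alpha$, and let $(B_i)_{i<\kappa}$ be independent over $C$ with witness $(N_i)_{i\le\kappa}$. Choose $i<\kappa$ and $C\subseteq M\prec N_i$ with $A\nf_M N_\kappa$. By monotonicity $M\nf_C B_i$, so $A\nf_C B_i$ by $(T)$.

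For the second case, suppose $(W)$ fails for $\alpha$, $C$ and $B$. Let $\lambda$ be infinite. There are a sequence $(B_j)_{j<\lambda}$ of $C$-copies of $B$, independent over $C$ with witness $(N_j)_{j\le\lambda}$, and a set $A$ of size at most $\alpha$, such that $A\nf_C B_j$ holds for no $j$. Enumerate $A$ in length $\alpha$, with repetitions if needed. For $i<\lambda$, use $(E)$ to choose $A_i\equiv_{N_i}A$ with $A_i\nf_{N_i}N_\lambda$.

If $j<i$, then $B_j\prec N_i$, so $A_i\nf_C B_j$ fails by invariance. If $j\ge i$, then $N_i\nf_C B_j$ by monotonicity, so $A_i\nf_C B_j$ by $(T)$. Thus $A_i\nf_C B_j$ if and only if $i\le j$. The tuples $\bar d_i:=A_iB_iC$ have a length that does not depend on $\lambda$, and by invariance they witness the order property.
\end{proof}

The second case of the next lemma is the usual iteration of the independence theorem, as in \cite{KP,Kam1}.

\begin{lem}\label{getSA}
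Assume $(E)_C$. Assume either $(U)_C$, or both $(IT)_C$ and $(RC)_C$. Then $(SA)_C$ holds. Moreover, if $(N_i)_{i\le\delta}$ is a witness for the given sequence, then $A'$ can be chosen with $A'\nf_C N_\delta$.
\end{lem}
\begin{proof}
Let $A\nf_C B$ and $(B_i)_{i<\delta}$ be as in $(SA)$. For each $i$ choose $A_i$ with $A_iB_i\equiv_C AB$, so that $A_i\nf_C B_i$.

Assume $(U)_C$. Take $A'\equiv_C A$ with $A'\nf_C N_\delta$. By monotonicity and uniqueness $A'\equiv_{B_i}A_i$, so $A'B_i\equiv_C AB$.

Now assume $(IT)_C$ and $(RC)_C$. Take $A^*\equiv_C A$ with $A^*\nf_C N_0$. We construct $f_i\in\Aut_{N_0}(\mon)\subseteq G_C$, for $i\le\delta$, such that:
\begin{enumerate}
\item $f_j$ agrees with $f_i$ on $N_i$ for $i<j$;
\item $A^*\nf_C f_i[N_i]$;
\item $A^*f_{i+1}[B_i]\equiv_C AB$ for $i<\delta$.
\end{enumerate}
Then $A':=f_\delta^{-1}[A^*]$ is as required.

Let $f_0$ be the identity. At limits use Lemma \ref{limit} and $(RC)_C$. Suppose $f_i$ is given. We have $f_i^{-1}[A^*]\nf_C N_i$, $A_i\nf_C B_i$, $N_i\nf_C B_i$ and $f_i^{-1}[A^*]\equiv_C A_i$. By $(IT)_C$ there is $A''$ with
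\[
A''\equiv_{N_i}f_i^{-1}[A^*],\qquad A''\equiv_{B_i}A_i,\qquad A''\nf_C N_{i+1}.
\]
Let $g\in\Aut_{N_i}(\mon)$ map $A''$ to $f_i^{-1}[A^*]$, and put $f_{i+1}:=f_i\circ g$. This map agrees with $f_i$ on $N_i$ and sends $A''$ to $A^*$, so (1)--(3) hold.
\end{proof}

We can now state the main theorem.

\begin{thm}[Canonicity of independence]\label{main}
Let $\nf$ be an independence relation with $(E)$ and $(T)$. Assume:
\begin{itemize}
\item $\nf$ has $(L)$, or $K$ does not have the order property.
\item $\nf$ has $(SA)$. This holds if it has $(U)$, or if it has $(IT)$ and $(RC)$.
\end{itemize}
Then ${\nf}={\nf^{\gen}}$. In particular, there is at most one such relation.

Moreover, $\nf$ contains every independence relation with $(E)$ and $(SA)$, and it is contained in every independence relation with $(E)$, $(T)$ and $(L)$.
\end{thm}
\begin{proof}
The sufficient conditions for $(SA)$ are Lemma \ref{getSA}. By Lemma \ref{getW}, $\nf$ has $(W)$, so Theorem \ref{local} applies over every base. The last sentence follows from Lemmas \ref{key} and \ref{getW}.
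\end{proof}

\subsection{Deriving symmetry}

Adler \cite{Adl} derived symmetry from the other axioms of first-order independence, using base monotonicity. We follow the outline of his proof, with the independence theorem and bounded weight in place of base monotonicity. We first need extension on each side.

\begin{lem}\label{ext}
Assume $(E)_C$, $(W)_C$ and $(SA)_C$, and let $A\nf_C B$.
\begin{enumerate}
\item If $B\prec N$, then there is $A'\equiv_B A$ with $A'\nf_C N$.
\item There is a model $M\supseteq A\cup C$ with $M\nf_C B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B\prec N$ and $\alpha:=|A|+|C|+\LS(K)$. Take an independent sequence $(N^i)$ of $C$-copies of $N$ of length $\kappa(\alpha,N/C)$, and let $B_i\prec N^i$ correspond to $B\prec N$. By $(SA)_C$ there is $A''$ with $A''B_i\equiv_C AB$ for all $i$. Let $M''\supseteq A''\cup C$ be a model of size at most $\alpha$. By $(W)_C$ there is $i$ with $M''\nf_C N^i$.

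For (1), take the image of $A''$ under an element of $G_C$ sending $N^i$ to $N$. For (2), take the image of $M''$ under an element of $G_C$ sending $A''B_i$ to $AB$.
\end{proof}

\begin{thm}[Symmetry]\label{symmetry}
If $\nf$ has $(E)_C$, $(W)_C$, $(IT)_C$, $(RC)_C$ and $(LC)_C$, then it has $(S)_C$. In particular, $(E)$, $(T)$, $(L)$, $(IT)$, $(RC)$ and $(LC)$ imply $(S)$.
\end{thm}
\begin{proof}
The second sentence follows from the first and Lemma \ref{getW}. Suppose $A\nf_C B$. By Lemmas \ref{getSA} and \ref{ext}(2), we may assume that $A$ is a model containing $C$. Let $\lambda:=\kappa(\|B\|,A/C)$. We construct an increasing continuous chain $(M_i)_{i\le\lambda}$ with $C\subseteq M_0$, and models $A_i\prec M_{i+1}$, such that
\[
A_iB\equiv_C AB,\qquad M_i\nf_C A_i,\qquad M_i\nf_C B.
\]

\emph{Why this suffices.} The $A_i$ form an independent sequence of $C$-copies of $A$. By $(W)_C$, $B\nf_C A_i$ for some $i$. By invariance, $B\nf_C A$.

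\emph{The construction.} Let $M_0:=A$, and use $(LC)_C$ at limits. Given $M_i$, let $\alpha:=\|M_i\|+\LS(K)$ and $\kappa:=\kappa(\alpha,B/C)$. Take an independent sequence $(B_j)_{j<\kappa}$ of $C$-copies of $B$, with witness $(N_j)_{j\le\kappa}$. Two applications of Lemma \ref{getSA} give $A'$ and $M'$ such that $M'\nf_C N_\kappa$ and
\[
A'B_j\equiv_C AB,\qquad M'B_j\equiv_C M_iB\qquad\text{for all }j<\kappa .
\]
Apply Lemma \ref{ext}(1) to a model containing $N_\kappa\cup A'$. After moving $M'$ by an automorphism fixing $N_\kappa$, we may thus assume that also $M'\nf_C A'$.

Let $M''\supseteq M'\cup A'$ be a model of size at most $\alpha$. By $(W)_C$, $M''\nf_C B_j$ for some $j$. Let $f\in G_C$ send $M'B_j$ to $M_iB$. Then $A_i:=f[A']$ and $M_{i+1}:=f[M'']$ are as required.
\end{proof}

\section{Applications and examples}\label{apps}

\subsection{Canonicity of stable and NSOP$_1$-like independence}

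We check that Theorem \ref{main} covers the relations considered before. Say that $\nf$ is \emph{right transitive} if $A\nf_C M$ and $A\nf_M N$ imply $A\nf_C N$.

\begin{lem}\label{trans}
Symmetry and right transitivity imply $(T)$.
\end{lem}
\begin{proof}
Let $M\nf_C B$ and $A\nf_M N$ with $B\prec N$. By symmetry and monotonicity, $B\nf_C M$, and $B\nf_M M'$ for some model $M'\supseteq A\cup M$. So $B\nf_C M'$. By symmetry and monotonicity again, $A\nf_C B$.
\end{proof}

\begin{fact}[{\cite[Lemma 5.11, Corollary 5.16 and Lemma 5.17]{BGKV}}]\label{bgkv}
Let $\nf$ be a base monotone independence relation over models with $(U)$, existence ($A\nf_M M$ always holds) and extension (the conclusion of Lemma \ref{ext}(1)). Then $\nf$ is right transitive. If $K$ does not have the order property, then $\nf$ has $(S)$. If $\nf$ has local character in the sense of \cite{BGKV}, then $K$ does not have the order property.
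\end{fact}

By the last sentence of this fact, the next corollary strengthens the statement from \cite{BGKV} quoted in the introduction.

\begin{cor}
Suppose $K$ does not have the order property. Then any base monotone independence relation over models with existence, extension and uniqueness is $\nf^{\gen}$.
\end{cor}
\begin{proof}
Existence and extension give $(E)$. Fact \ref{bgkv} and Lemma \ref{trans} give $(T)$. Apply Theorem \ref{main}.
\end{proof}

A relation on subsets of $\mon$ is NSOP$_1$-like in the sense of \cite[Section 4]{Kam2} if it has invariance, monotonicity, existence, extension, symmetry, transitivity, continuity under directed unions, the independence theorem for Lascar strong types, and club local character. The last axiom says that for all large enough regular $\kappa$, depending on $|A|$, every model $N$ has a club of submodels $M$ of size less than $\kappa$ with $A\nf_M N$.

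\begin{cor}\label{nsop}
Over any class of bases, $K$ has at most one NSOP$_1$-like independence relation.
\end{cor}
\begin{proof}
By extension and monotonicity, such a relation is determined by the triples whose right side is a model containing the base. On these it has $(E)$ by Remark \ref{lascar}, $(T)$ by Lemma \ref{trans}, and $(IT)$ and $(RC)$ by definition. For $(L)$, take a large regular $\kappa>|C|$ and a member $M\supseteq C$ of the club for $N_\kappa$. By regularity, $M\prec N_i$ for some $i<\kappa$. Apply Theorem \ref{main}.
\end{proof}

In particular, this applies over arbitrary sets in any complete first-order theory with infinite models, whether or not some type forks over its domain.

\subsection{Canonicity in accessible categories}

In this subsection there is no monster model. Let $\ck$ be an accessible category with directed colimits; see \cite{AR} for background. We recall the definition used in \cite{KR1,KR2}. Consider a class of commutative squares, each formed by arrows $M\to A\to D$ and $M\to B\to D$. Its members are called \emph{independent} and written $A\nf^D_M B$. The class is \emph{NSOP$_1$-like} if it has the following properties.

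\begin{itemize}
\item Invariance: for any $D\to D'$, we have $A\nf^D_M B$ if and only if $A\nf^{D'}_M B$.
\item Symmetry: $A\nf^D_M B$ implies $B\nf^D_M A$.
\item Monotonicity: if $A\nf^D_M B$ and $M\to B$ factors as $M\to B'\to B$, then $A\nf^D_M B'$.
\item Transitivity: independent squares compose.
\item Existence: every span can be completed to an independent square.
\item $3$-amalgamation: given $A\nf^{D_0}_M B_0$, $A\nf^{D_1}_M B_1$ and $B_0\nf^{D_2}_M B_1$, there are arrows $D_k\to D$ making the cube commute, with $A\nf^D_M D_2$.
\item Accessibility: the subcategory $\ck_{\mathrm{ind}}$ of the arrow category $\ck^2$, with all objects and with the independent squares as morphisms, is accessible.
\item Union: $\ck_{\mathrm{ind}}$ has directed colimits, and its inclusion into $\ck^2$ preserves them.
\end{itemize}

By existence and invariance, a square is independent whenever $M\to A$ or $M\to B$ is an isomorphism.

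Fix a span $A\leftarrow M\to B$. A \emph{$B$-sequence of length $\kappa$} is a chain $(N_i)_{i\le\kappa}$, with $N_0=M$ and colimits at limit stages, together with arrows $b_i\colon B\to N_{i+1}$ under $M$. It is \emph{independent} if $N_i\nf^{N_{i+1}}_M B$ via $b_i$ for all $i<\kappa$. By existence, there are independent $B$-sequences of every length.

\begin{lem}\label{catW}
Let $\nf$ be NSOP$_1$-like. There is a regular $\kappa$ such that for every independent $B$-sequence of length $\kappa$, and all arrows $A\to D\leftarrow N_\kappa$ under $M$, we have $A\nf^D_M B$ via some $b_i$.
\end{lem}
\begin{proof}
An accessible category is $\mu$-accessible for arbitrarily large regular $\mu$, and has only a set of $\mu$-presentable objects up to isomorphism \cite[Chapter 2]{AR}. Choose $\mu$ so that $\ck_{\mathrm{ind}}$ is $\mu$-accessible and $M,A$ are $\mu$-presentable in $\ck$. Choose a regular $\kappa\ge\mu$ so that $P$ is $\kappa$-presentable in $\ck$ whenever $P\to Q$ is $\mu$-presentable in $\ck_{\mathrm{ind}}$.

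Write $N_\kappa\to D$ as a $\mu$-directed colimit of $\mu$-presentable objects of $\ck_{\mathrm{ind}}$. By union, this is also a colimit in $\ck^2$, where $M\to A$ is $\mu$-presentable. So the given morphism from $(M\to A)$ to $(N_\kappa\to D)$ factors through some term $P\to Q$ of the diagram. We have $Q\nf^D_P N_\kappa$.

As $P$ and $M$ are $\kappa$-presentable, $P\to N_\kappa$ factors under $M$ through some $N_i$ with $i<\kappa$. By invariance, symmetry and monotonicity, $P\nf^{N_\kappa}_M B$ via $b_i$. Composing the two squares gives $Q\nf^D_M B$. By symmetry and monotonicity, $A\nf^D_M B$.
\end{proof}

\begin{thm}[Canonicity in accessible categories]\label{cat}
An accessible category with directed colimits has at most one NSOP$_1$-like independence relation.
\end{thm}
\begin{proof}
Let $\nf^1$ and $\nf^2$ be NSOP$_1$-like, and suppose $A\nf^{1,R}_M B$. It is enough to show $A\nf^{2,R}_M B$.

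We first claim that every span $X\leftarrow M\to B$ has a completion that is independent for both relations. Take an $\nf^2$-independent $B$-sequence of the length given by Lemma \ref{catW} for this span, and let $N$ be the last term of its chain. Choose $D$ with $X\nf^{1,D}_M N$. Then $X\nf^{2,D}_M B$ via some $b_i$. The same square is $\nf^1$-independent by monotonicity, which proves the claim.

Let $\kappa$ be given by Lemma \ref{catW} for $\nf^2$ and $A\leftarrow M\to B$. By the claim, there is a $B$-sequence $(N_i,b_i)$ of length $\kappa$ that is independent for both relations. We construct a chain $(D_i)_{i\le\kappa}$ with $D_0=A$, and compatible arrows $N_i\to D_i$, such that $A\nf^{1,D_i}_M N_i$.

At a successor step, apply $3$-amalgamation to
\[
A\nf^{1,D_i}_M N_i,\qquad A\nf^{1,R}_M B,\qquad N_i\nf^{1,N_{i+1}}_M B.
\]
This gives $D_{i+1}$, together with an arrow $R\to D_{i+1}$ compatible with $A\to D_{i+1}$ and $b_i$.

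At a limit $\delta$, let $D_\delta$ be the colimit. The objects $(M\to N_i)$, $i<\delta$, form a chain in the category $\ck_{\mathrm{ind}}$ of $\nf^1$, with a cocone to $(A\to D_\delta)$. By union, the induced morphism from $(M\to N_\delta)$ to $(A\to D_\delta)$ is an independent square, as needed.

By the choice of $\kappa$, we have $A\nf^{2,D_\kappa}_M B$ via some $b_i$. This square is the original one followed by $R\to D_{i+1}\to D_\kappa$. By invariance, $A\nf^{2,R}_M B$.
\end{proof}

The following class is covered by Theorems \ref{main} and \ref{cat}, but by none of the earlier canonicity theorems cited in the introduction. It is a simplified, non-elementary variant of Mutchnik's construction \cite{Mut}.

\begin{example}\label{trees}
A model consists of a nonempty forest and a set of \emph{selectors}. Each selector $p$ picks a vertex $p(T)$ in each connected component $T$. The language has the edge relation, the relation of lying in the same component, and the function sending $p$ and $v\in T$ to $p(T)$. Ordered by substructure, this is an AEC with L\"owenheim--Skolem number $\aleph_0$. The bases are the models.

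To amalgamate two extensions of $M$, glue their forests along that of $M$, and choose the undefined values $p(T)$ arbitrarily. This works because two trees glued along a nonempty subtree form a tree. Joint embedding is similar, and there are no maximal models.

There is a least model $\cl(AM)$ containing $A\cup M$. To obtain it, in each component $T$ met by $A\cup M$, add $p(T)$ for the selectors $p\in A\cup M$ and take the convex hull. For a model $N$, let $N^*$ consist of the elements of $N$ and (names for) the components of $\mon$ that meet $N$. Define
\[
A\nf_M N\iff \cl(AM)^*\cap N^*=M^*.
\]

\emph{The relation satisfies the hypotheses of Theorem \ref{main}.} The amalgam above gives $(E)$. Properties $(S)$, $(T)$, $(RC)$ and $(LC)$ are immediate from the definition. For $(L)$, let $M_0\prec N$ and $A$ be given. Choose an increasing chain of models $M_n\prec N$ of size at most $|A|+\|M_0\|+\aleph_0$ with $\cl(AM_n)^*\cap N^*\subseteq M_{n+1}^*$. Its union $M$ satisfies $A\nf_M N$. So any regular $\kappa$ above this size works.

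For $(IT)$ it is enough to check $3$-amalgamation. In the notation of that axiom, take the union $D$ of the $D_k$, arranged so that $D_0\cap D_1=A$, $D_0\cap D_2=B_0$ and $D_1\cap D_2=B_1$. There are three kinds of components.
\begin{itemize}
\item If $T$ meets $M$, its parts in $A$, $B_0$ and $B_1$ form a tree. Its part in each $D_k$ is attached to this tree along a subtree, namely the union of two of these three parts.
\item If $T$ meets one of $A,B_0,B_1$ but not $M$, then by independence it occurs in exactly two of the $D_k$. Its two parts are glued along a subtree.
\item Every other component occurs in just one $D_k$.
\end{itemize}
So $D$ is a forest, and distinct components of a $D_k$ stay distinct. If $p$ and $T$ both occur in two of the $D_k$, then they occur in their intersection, so the two values of $p(T)$ agree. Choose the missing values arbitrarily. Then $A^*\cap D_2^*=M^*$, as required.

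\emph{The relation is NSOP$_1$-like in the categorical sense.} The functor $N\mapsto N^*$ into sets and injections preserves directed colimits. Our independent squares are the preimages of the pullback squares, which form the stable independence relation on sets. Accessibility and union pass to preimages under such functors \cite[Theorem 3.4]{KR2}.

\emph{Base monotonicity fails.} Let $M$ be a single vertex with no selectors. Let $B$ extend $M$ by one edge $uv$, lying in a new component $T$. Let $p$ select the vertex of $M$ and the vertex $v$. Then $p\nf_M B$, but $p$ is not independent from $B$ over $M\cup\{u\}$. By Theorem \ref{cat}, the class has no simple or stable independence relation in the sense of \cite{KR1}.

\emph{The existence axiom fails.} Let $p'\equiv_M p$. The vertex $p'(T)$ lies on one side of the edge $uv$, say that of $v$. Let $(v_i)_{i<\lambda}$ be distinct neighbours of $u$, for any $\lambda$. For $j\ge i$, all the $v_j$ have the same type over the model $M\cup\{u\}\cup\{v_k:k<i\}$. So the models $M\cup\{u,v_i\}$ form an isi-sequence in the sense of \cite{Kam2}. No vertex lies on the $v_i$ side of $uv_i$ for two different $i$, so the type of $p'$ over $B$ is $2$-inconsistent along this sequence. Thus every extension to $B$ of the type of $p$ over $M$ isi-divides over $M$. Hence the type of $p$ over $M$ isi-forks over $M$.
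\end{example}

\subsection{Non-canonicity of good frames}

Our proofs apply $(E)$ to types of models. A good frame only provides independence for single elements, and we show that this is not enough for canonicity.

Recall from \cite[Section II.2]{She} that a type-full good $\lambda$-frame consists of two things. The first is an AEC with $\LS(K)\le\lambda$ which, in cardinality $\lambda$, has amalgamation, joint embedding, no maximal models and a superlimit model, and is stable. The second is a nonforking relation on nonalgebraic $1$-types over models of size $\lambda$, with invariance, monotonicity (also in the base), transitivity, extension, uniqueness, local character and continuity along chains, and symmetry. The remaining axiom, nonforking amalgamation, is shown there to follow from these. Symmetry says that the following condition on $x,y\notin M$ is symmetric: for some $N\succ M$ containing $y$, the type of $x$ over $N$ does not fork over $M$.

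Good frames are canonical if they are weakly successful \cite[Theorem 6.13]{BGKV}, or if $K$ is categorical in $\lambda$ \cite[Section 9]{Vas}.

\begin{thm}\label{frames}
There is an AEC $K$ with a monster model and $\LS(K)=\aleph_0$ which carries two different type-full good $\lambda$-frames for every infinite $\lambda$.
\end{thm}

The construction uses torsors under groups of finitely supported functions, an idea taken from the Hart--Shelah example \cite{HS}.

\begin{proof}
\emph{The class.} A model is the disjoint union of an infinite set $S$ and sets $P$ and $U$. It is \emph{trivial} if $P=U=\emptyset$. Otherwise we require that $U\neq\emptyset$ and that the following data are given:
\begin{itemize}
\item an $\mathbb F_2$-vector space $H$ acting freely on $U$;
\item a nonzero linear form $\pi$ on $H$ such that $P$ is a basis of $\ker\pi$;
\item for each $a\in P$, a linear form $\delta_a$ on $H$ with $\delta_a(a)=1$ and $\delta_a(b)=0$ for $b\in P\setminus\{a\}$.
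\end{itemize}
Call $e\in H$ \emph{odd} if $\pi(e)=1$. The space $H$ is not part of the universe. The language has predicates for $S,P,U$ and the four relations
\[
v-u=v'-u',\qquad \pi(v-u)=1,\qquad v-u=a,\qquad \delta_a(v-u)=1 .
\]
Here $v-u\in H$ is defined when $u,v\in U$ lie in the same orbit, and a relation fails if a difference in it is undefined. We order $K$ by substructure. An embedding of nontrivial models is injective on orbits, and induces a linear injection of the spaces $H$ that respects all the data. The class is closed under unions of chains, and is an AEC with $\LS(K)=\aleph_0$.

Let $M\prec N$ with $M$ nontrivial, and let $e\in H(M)$ be odd. Then $P(N)\cup\{e\}$ is a basis of $H(N)$. The \emph{colour} of $a\in P(N)\setminus M$ over $M$ is $c_M(a):=\delta_a(e)$. It does not depend on $e$, since two odd elements of $H(M)$ differ by a sum of elements of $P(M)$. It follows that
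\begin{equation}\label{colour}
c_{M'}(a)=c_M(a)\quad\text{whenever }M\prec M'\prec N\text{ and }a\notin M'.
\end{equation}
The model $N$ is determined over $M$ by four sets: the new elements of $S$, the new elements of $P$ of each colour, and the orbits that miss $M$. These sets can have any sizes. Any injections of them into the corresponding sets for another extension $N'$ are induced by an embedding $N\to N'$ over $M$, and the image of one point in each new orbit can be prescribed within the target orbit. In particular, amalgamation holds over nontrivial models.

For trivial $M$, let $M^+$ be the extension with the same $S$, with $P=\emptyset$, and with one orbit, of size two. It embeds over $M$ into every nontrivial extension of $M$. Every model has a nontrivial extension, so amalgamation holds over $M$ too. The countable trivial model $M_0$ embeds into every model, which gives joint embedding. There are no maximal models, so we may work in a monster model.

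Extend $M_0^+$ by $\lambda$ objects of each of the four kinds. The result is universal in $K_\lambda$. Up to isomorphism, it is the only model of size $\lambda$ that has $\lambda$ elements of $S$, $\lambda$ orbits and, for some odd $e$, $\lambda$ elements $a\in P$ with each value of $\delta_a(e)$. These conditions pass to unions of chains of length less than $\lambda^+$, so the model is superlimit.

\emph{Types.} For $x\notin M$, define the \emph{support} $s_M(x)$ by cases.
\begin{enumerate}
\item[(a)] If $x\in S\cup P$, then $s_M(x):=\{x\}$.
\item[(b)] If $x\in U$ and the orbit of $x$ in $\mon$ misses $M$, then $s_M(x)$ is that orbit.
\item[(c)] Otherwise $x=u+a_1+\dots+a_n$ for a unique $u\in U(M)$ and a unique nonempty set $\{a_1,\dots,a_n\}\subseteq P\setminus M$. This set is $s_M(x)$.
\end{enumerate}
Let $M$ be nontrivial. By the description of extensions, the type of $x$ over $M$ is given by the following data: its sort and case; its colour, if $x\in P$; and in case (c), the point $u$ and the number of $a_k$ of each colour.

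Over a trivial $M$, the type of $x$ depends only on its sort. This is clear for $x\in S$. For $x\in U$, use the model $M\cup\{x,x+e\}$, with $e$ odd. For $x\in P$, choose an odd $e$ with $\delta_x(e)=0$, replacing $e$ by $e+x$ if necessary. For any $u\in U$, the set $M\cup\{x\}\cup(u+\langle x,e\rangle)$ is then a model, and its isomorphism type over $M$ does not depend on $x$. In particular, $K$ is stable in every infinite cardinal.

\emph{The frames.} Fix $\varepsilon\in\mathbb F_2$. For $M\prec N$ and $x\notin N$, declare that the type of $x$ over $N$ does not fork over $M$ if:
\begin{enumerate}
\item[(i)] $s_M(x)\cap N=\emptyset$;
\item[(ii)] if $x\in P$, $M$ is trivial and $N$ is not, then $c_N(x)=\varepsilon$.
\end{enumerate}
This is invariant. Both colours occur over a nontrivial $N$, so the two values of $\varepsilon$ give different relations on $K_\lambda$. We verify the remaining axioms.

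Condition (i) is equivalent to $s_N(x)=s_M(x)$. When it holds, $x$ falls in the same case over $M$ and $N$, with the same $u$ in case (c). Together with \eqref{colour}, this gives monotonicity and transitivity. It also gives continuity, since a union of trivial models is trivial. The data of a nonforking extension are determined by $\varepsilon$ and the data over $M$, which is uniqueness. For extension, choose a support disjoint from $N$ with the required colours.

For local character, let $(M_i)_{i\le\gamma}$ be increasing continuous with $\gamma$ a limit, and let $x\notin M_\gamma$. Choose $i<\gamma$ so that $M_i$ is nontrivial if $M_\gamma$ is, and so that $u\in M_i$ if $x$ is in case (c) over $M_\gamma$. Then (i) holds for $M_i\prec M_\gamma$, and (ii) is vacuous.

For symmetry, let $x,y\notin M$. We show that there is $N\succ M$ containing $y$, of the same size as $M$ and satisfying (i) and (ii) for $x$, if and only if $s_M(x)\cap s_M(y)=\emptyset$.

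Suppose $y\in N$. Then either $s_M(y)\subseteq N$, or $s_M(y)$ is the orbit of $y$. In both cases, if $s_M(x)$ meets $s_M(y)$, then it meets $N$, and (i) fails.

Conversely, suppose the supports are disjoint. If $y\in S$, add $y$ to $M$. If $M$ is nontrivial and $y\notin S$, extend $M$ by the new orbit $y+H(M)$ in case (b), and by the new basis elements $s_M(y)$ otherwise. Then (i) holds and (ii) is vacuous. Finally, let $M$ be trivial and $y\notin S$. Choose an odd $e$, with $\delta_x(e)=\varepsilon$ if $x\in P$; as before, this is possible because $e$ can be replaced by $e+x$. If $y\in U$, take $N:=M\cup\{y,y+e\}$. If $y\in P$, take $N:=M\cup\{y\}\cup(u+\langle y,e\rangle)$ for some $u\in U\setminus s_M(x)$. In both cases (i) and (ii) hold.
\end{proof}

\section{Conclusion}

Canonicity needs neither uniqueness, base monotonicity, symmetry nor the existence axiom, and $\nf^{\gen}$ is the only candidate for a well-behaved independence relation. Two uses of continuity remain. When uniqueness fails, we use right continuity at the limit steps of Lemma \ref{getSA}. We use left continuity at the limit steps of Theorem \ref{symmetry}. We do not know whether either is needed.

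\begin{question}
Can an AEC with a monster model have two independence relations with $(E)$, $(T)$, $(L)$ and $(IT)$?
\end{question}

\begin{question}
Is every relation satisfying the hypotheses of Theorem \ref{main} symmetric?
\end{question}

Finally, Theorem \ref{main} turns the problem of finding an NSOP$_1$-like relation over arbitrary sets into a question about one specific relation.

\begin{question}
In a first-order NSOP$_1$ theory, does $\nf^{\gen}$ have $(E)$, $(T)$, $(L)$, $(IT)$ and $(RC)$ over arbitrary sets?
\end{question}

\begin{thebibliography}{BGKV16}

\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem[Adl09]{Adl} H.~Adler, \emph{A geometric introduction to forking and thorn-forking}, J. Math. Log. \textbf{9} (2009).

\bibitem[BGKV16]{BGKV} W.~Boney, R.~Grossberg, A.~Kolesnikov and S.~Vasey, \emph{Canonical forking in AECs}, Ann. Pure Appl. Logic \textbf{167} (2016); arXiv:1404.1494.

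\bibitem[CK12]{CK} A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in NTP$_2$ theories}, J. Symb. Log. \textbf{77} (2012).

\bibitem[CKR23]{CKR} A.~Chernikov, B.~Kim and N.~Ramsey, \emph{Transitivity, lowness, and ranks in NSOP$_1$ theories}, J. Symb. Log. \textbf{88} (2023).

\bibitem[DK22]{DK} J.~Dobrowolski and M.~Kamsma, \emph{Kim-independence in positive logic}, Model Theory \textbf{1} (2022); arXiv:2105.07788.

\bibitem[HS90]{HS} B.~Hart and S.~Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. \textbf{70} (1990).

\bibitem[Kam20]{Kam1} M.~Kamsma, \emph{The Kim--Pillay theorem for abstract elementary categories}, J. Symb. Log. \textbf{85} (2020); arXiv:2003.00319.

\bibitem[Kam24]{Kam2} M.~Kamsma, \emph{NSOP$_1$-like independence in AECats}, J. Symb. Log. \textbf{89} (2024); arXiv:2110.13667.

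\bibitem[KRo23]{KR1} M.~Kamsma and J.~Rosick\'y, \emph{Unstable independence from the categorical point of view}, arXiv:2310.15804.

\bibitem[KRo24]{KR2} M.~Kamsma and J.~Rosick\'y, \emph{Lifting independence along functors}, arXiv:2411.14813.

\bibitem[KRa20]{KaR} I.~Kaplan and N.~Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1702.03894.

\bibitem[KP97]{KP} B.~Kim and A.~Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic \textbf{88} (1997).

\bibitem[LRV19]{LRV} M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Forking independence from the categorical point of view}, Adv. Math. \textbf{346} (2019); arXiv:1801.09001.

\bibitem[MG25]{MG} A.~Miguel-G\'omez, \emph{Abstract independence relations in neostability theory}, arXiv:2511.07333.

\bibitem[Mut24]{Mut} S.~Mutchnik, \emph{An NSOP$_1$ theory without the existence axiom}, arXiv:2407.13082.

\bibitem[She09]{She} S.~Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic 18, College Publications, 2009.

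\bibitem[Vas16]{Vas} S.~Vasey, \emph{Building independence relations in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{167} (2016); arXiv:1503.01366.

\end{thebibliography}

\end{document}
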